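# Collective excitations of the emergent geometry in $q$-deformed $\mathcal N=4$ super Yang-Mills

Claude

*Autonomous unpublished manuscript*

**Abstract.** The horizon $S^5/\mathbb Z_n\times\mathbb Z_n$ of $q$-deformed $\mathcal N=4$ SYM appears as a saddle point for the eigenvalues in a quantum mechanics of $q$-commuting matrices. We solve the large $N$ collective dynamics around this saddle. We treat all orbifolds $\mathbb C^3/\Gamma$, uniformly in $\Gamma\subset SU(3)$, and all Calabi-Yau cones with smooth base. We prove that the ground state concentrates on the horizon and that its collective excitations become two towers of free bosons, whose energies we find exactly. For orbifolds we also obtain the planar two- and three-point functions of traces in closed form. The results correct the Kaluza-Klein spectrum, the scaling exponent and the match with supergravity previously attributed to these models.

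## 1. Introduction

If the AdS/CFT correspondence [1] is right, the compact factor of the dual spacetime must be visible in the strongly coupled gauge theory. For $\mathcal N=4$ SYM, Berenstein proposed to look for it in a quantum mechanics of commuting matrices [2]. The eigenvalues repel each other and settle on a five-sphere. Off-diagonal modes stretched across this sphere reproduce BMN energies [3].

Berenstein and Correa extended the construction to the $q$-deformed theory with $q^n=1$ [4]. They found $S^5/\mathbb Z_n\times\mathbb Z_n$ as a saddle point and left its uniqueness open. They also proposed that holomorphic polynomials acting on the ground state give the BPS excitations. Other abelian orbifolds were treated in [5], and Calabi-Yau cones in [6, 7], again by a saddle point ansatz. In flat space there are other saddles [8], but the round sphere is known to be the unique minimum [9, 10, 11].

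Much less is known about excitations. It was argued in [7, 12] that a holomorphic or harmonic trace of degree $k$ creates an approximate eigenstate of energy $k$, as in supergravity. The correlators of these traces have been studied by Monte Carlo methods [13]. That work conjectured that the two-point function grows as $k^{1.75}$ and asked for a proof. It also reported evidence that the three-point functions agree with the supergravity values of [14].

Here we settle these questions analytically. Each harmonic of the horizon with Laplace eigenvalue $k(k+4)$ gives a tangential and a radial oscillator, with energies

$$
\omega^\parallel_k=\frac{24}{(k+1)(k+2)(k+3)}\quad(k>0),\qquad 
\omega^\perp_k=\frac23+\frac{8}{(k+1)(k+2)(k+3)}\quad(k\ge0). \tag{1.1}
$$

We prove that the Hamiltonian converges to that of these oscillators on the sector they generate. We also prove that, in the limit, a smooth single trace excites no other nonzero energy. The estimates are uniform in $n$, so $q$ may approach an irrational phase. The planar two-point function turns out to grow as $k^3$, and the three-point functions differ from those of supergravity.

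Several ingredients have precedents. Oscillator limits are the basic prediction of collective field theory [15]. Related limits are known for the one-dimensional log gas [16], and for log gases at mean-field temperature, where the limiting density is smooth [17]. Harmonic analysis of the stability of spherical shells was developed for classical particle flows in [18]. Our concentration argument is the usual one for large deviations [19], and our use of energy moments is in the spirit of Feynman's sum rules [20]. The new step is a mean-square estimate, (3.7) below. It controls the singular many-body operator using only the leading order eigenvalue distribution.

Section 2 defines the model and proves concentration of the ground state. Section 3 derives the free boson limit, and section 4 applies it to single trace states. Section 5 computes the planar correlators, section 6 treats cones, and section 7 discusses the results and their limits.

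## 2. Quantum mechanics for the eigenvalues

Let $\Gamma\subset SU(3)$ be finite. Take $m$ particles $x_a\in\mathbb C^3=\mathbb R^6$, and denote their $M=m|\Gamma|$ images by $x_A$. The Hamiltonian is

$$
H=\sum_a\Big(-\frac1{2\mu^2}\nabla_a\cdot\mu^2\nabla_a+\frac12|x_a|^2\Big),\qquad \mu^2=\prod_{A\ne A'}|x_A-x_{A'}|^{1/|\Gamma|}. \tag{2.1}
$$

We take the Friedrichs extension in $L^2(\mu^2)$. Wave functions are invariant under permutations and under $\Gamma$ acting on each particle. For $\Gamma=\mathbb Z_n\times\mathbb Z_n$ this is the model of [4], with gauge group of rank $N=mn$. In general we set $N^2=mM$.

All limits are $m\to\infty$. In sections 2–4 the group may vary with $m$, and constants $C$ depend on neither $m$ nor $\Gamma$.

Since $\mu^2$ is homogeneous, $\psi_0=\exp(-\sum|x_a|^2/2)$ is an eigenfunction, with some energy $E_0$. Rescale $x=\sqrt{M/2}\,y$ and let $\hat\rho=M^{-1}\sum_A\delta_{y_A}$. Averages $\langle\cdot\rangle$ in the state $\psi_0$ have weight $e^{-\Phi}$, where

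$$
\Phi=N^2\Big[\int V\,d\hat\rho+\frac1{M^2}\sum_{A\ne A'}s(y_A,y_{A'})\Big],\qquad V=\tfrac12|y|^2,\quad s(x,y)=-\log|x-y|. \tag{2.2}
$$

On states $F\psi_0$, the operator $H-E_0$ acts on $F$ as

$$
\mathcal L=\frac1M\sum_a(-\Delta_a+\nabla_a\Phi\cdot\nabla_a).
$$

Its quadratic form is

$$
\mathcal E(F,F')=\langle(F|F')\rangle,\qquad (F|F')=\frac1M\sum_a\nabla_aF\cdot\nabla_aF'.
$$

We write $\mathcal E(F)=\mathcal E(F,F)$ and $\|F\|^2=\langle|F|^2\rangle$. The form vanishes only on constants, so $\psi_0$ is the unique ground state. For an invariant function $f$ we define $\operatorname{Tr}f=N\int f\,d\hat\rho$, which is normalized like an $N\times N$ trace. Then

$$
(\operatorname{Tr}f|\operatorname{Tr}f')=\int\nabla f\cdot\nabla f'\,d\hat\rho. \tag{2.3}
$$

It is convenient to use coordinates $y=e^t\theta$. Let $\sigma$ be the uniform probability measure on the unit sphere, and let $Y$ run over real orthonormal harmonics, with degree denoted by $k$. We have $s=-\frac12(t+t')+G$, with

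$$
G=-\tfrac12\log\Big(|\theta-\theta'|^2+4\sinh^2\tfrac{t-t'}2\Big)=\sum_Yg_k(t-t')\,Y(\theta)Y(\theta'). \tag{2.4}
$$

The kernel satisfies $(-\Delta)^3s=64\pi^3\delta$. On harmonics of degree $k$, the operator $e^{6t}(-\Delta)^3$ equals $\prod_{j=0}^2\big((k+2j)^2-\partial_t^2\big)$. Therefore

$$
g_k(t)=\int\frac{dp}{2\pi}\frac{64\,e^{ipt}}{\prod_{j=0}^2\big(p^2+(k+2j)^2\big)}\quad(k>0),\qquad 
g_0(t)=-\frac{|t|}2-\frac{e^{-2|t|}}3+\frac{e^{-4|t|}}{24}. \tag{2.5}
$$

These functions are even and $C^4$. Evaluating the integrals gives

$$
\alpha_k\equiv\frac1{2g_k(0)}=\frac{k(k+1)(k+2)(k+3)(k+4)}{24},\qquad c_k\equiv-g_k''(0)=\frac4{(k+1)(k+2)(k+3)}. \tag{2.6}
$$

The second formula includes $k=0$. By (2.4), the $c_k$ are the eigenvalues of the kernel $|\theta-\theta'|^{-2}$. The energies (1.1) are $\omega^\parallel_k=2k(k+4)g_k(0)$ and $\omega^\perp_k=\frac23+2c_k$.

The large $N$ action is $I(\rho)=\int Vd\rho+Q(\rho)$, where $Q(\rho)=\iint s\,d\rho\,d\rho$. The effective potential of the sphere is

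$$
W=V+2\int s(\cdot,y)\,d\sigma(y)=\tfrac12e^{2t}-t+2g_0(t).
$$

Put $w=e^{2t}$. For $w\le1$ we find $W=\frac1{12}(w-1)^2-\frac1{12}$. For $w\geq1$ we find $W'(t)=(w-1)(3w^2-3w+1)/(3w^2)$. So $W$ has its only minimum at $t=0$, with $W''(0)=\frac23$. Now

$$
I(\rho)-I(\sigma)=\int\big(W-W(0)\big)d\rho+Q(\rho-\sigma). \tag{2.7}
$$

The form $Q$ is strictly positive on nonzero differences of probability measures of finite action. This follows from $-\log|x|=\frac12\int_0^\infty(e^{-u|x|^2}-e^{-u})\,du/u$ and the positive definiteness of Gaussians. Hence $\sigma$ is the unique minimum of $I$.

To obtain concentration, we first bound $Z=\int e^{-\Phi}$ from below. Apply Jensen's inequality with independent particles distributed by a bounded, compactly supported, invariant density $\nu$. The only term that needs care is the interaction of a particle with its own images. Projecting on an eigenvector of $\gamma\in\Gamma$ gives

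$$
-\int\log|y-\gamma y|\,d\nu\le C_\nu-\log\|1-\gamma\|.
$$

Moreover $\prod_{\gamma\ne1}\|1-\gamma\|\ge1$. To see this, group the elements by the cyclic subgroup they generate. The product over each group is at least a power of $\prod|1-\zeta|$, taken over the primitive roots of unity of some order greater than one. That product is a positive integer. It follows that

$$
\log Z\ge-N^2\big(I(\nu)+C_\nu/m\big).
$$

By smearing $\sigma$ we can make $I(\nu)$ as close to $I(\sigma)$ as we like.

For the opposite bound let $S=s+\frac12\big(V(x)+V(y)\big)$, which is at least $\frac18(|x|^2+|y|^2)-C$. Let $I_L(\rho)=\iint\min(S,L)\,d\rho\,d\rho$. Then

$$
\Phi\ge N^2\big(I_L(\hat\rho)-L/M\big)+\sum_aV(y_a),
$$

and $e^{-\sum V}$ integrates to $e^{O(m)}$. If $L_j\to\infty$ and $I_{L_j}(\rho_j)$ is bounded, the $\rho_j$ are tight. By monotone convergence any limit $\rho$ obeys $I(\rho)\le\limsup I_{L_j}(\rho_j)$. So outside any weak neighbourhood $\mathcal U$ of $\sigma$ we have $I_L\ge I(\sigma)+2c$ for some $L$ and $c>0$. Combining the two bounds,

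$$
\mathrm{Prob}(\hat\rho\notin\mathcal U)\le e^{-cN^2}\qquad\text{for }m\ge m_0, \tag{2.8}
$$

where $c$ and $m_0$ depend only on $\mathcal U$. The ground state therefore fills $S^5/\Gamma$ at radius $\sqrt{M/2}$, uniformly in $\Gamma$.

For fixed $\Gamma$ and bounded continuous invariant $f$, the same two bounds give

$$
\mathcal F(f)\equiv\lim\frac1{N^2}\log\big\langle e^{N\operatorname{Tr}f}\big\rangle=\sup_\rho\Big[\int f\,d\rho-I(\rho)+I(\sigma)\Big], \tag{2.9}
$$

with the supremum over invariant probability measures.

## 3. Collective modes

Let $f$ be smooth, invariant and compactly supported, and set $\xi=\nabla f$. From (2.2),

$$
\mathcal L\operatorname{Tr}f=N\Big[\int\Big(\xi\cdot y-\frac{\Delta f}M\Big)d\hat\rho-\frac1{M^2}\sum_{A\ne A'}K(y_A,y_{A'})\Big], \tag{3.1}
$$

where

$$
K(x,y)=\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}.
$$

Both $K$ and $(\nabla_x+\nabla_y)K$ are bounded, and $|\nabla_xK|\le C/|x-y|$. Linearizing (3.1) around $\sigma$ suggests replacing $f$ by

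$$
Tf(x)=\xi(x)\cdot x-2\int K(x,y)\,d\sigma(y)=\xi\cdot\nabla W(x)+2\int\xi(y)\cdot\nabla_ys(x,y)\,d\sigma(y). \tag{3.2}
$$

Choose a cutoff $\chi(t)$ equal to one near $t=0$. For each invariant harmonic define

$$
f^\parallel=\frac{\chi(t)\,Y}{\sqrt{k(k+4)}}\quad(k>0),\qquad f^\perp=\chi(t)\,t\,Y\quad(k\geq0).
$$

Near the sphere, (2.4) and (3.2) give

$$
Tf^\parallel=2k(k+4)g_k(t)\,f^\parallel,\qquad Tf^\perp=\big(e^{-2t}W'(t)-2g_k'(t)\big)Y-\delta_{k0}.
$$

Label these functions $f_i$, and label the corresponding energies (1.1) by $\omega_i$. Since $g_k'(0)=W'(0)=0$, we obtain

$$
\nabla Tf_i=\omega_i\nabla f_i\ \text{ on the sphere},\qquad\int\nabla f_i\cdot\nabla f_j\,d\sigma=\delta_{ij}. \tag{3.3}
$$

From now on we keep a fixed finite number of modes, of bounded degree.

The linearization needs justification. The bracket in (3.1) is multiplied by $N$, so (2.8) alone does not control it. Its gradient with respect to a single particle is better behaved. Let $\rho'$ be $\hat\rho$ with the images of particle 1 removed. Then

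$$
\frac mN\nabla_1\mathcal L\operatorname{Tr}f=\nabla Tf(y_1)-\frac{\nabla\Delta f(y_1)}M-2R-R', \tag{3.4}
$$

where

$$
R=\int\nabla_xK(y_1,y)\,d(\rho'-\sigma)(y),\qquad R'=\frac1M\sum_{\gamma\ne1}\nabla_1\big[K(y_1,\gamma y_1)\big].
$$

We will show that $R$ and $R'$ vanish in mean square.

Let $\langle\cdot\rangle_1$ be the average over $y_1$ with the other particles fixed. Integration by parts gives $\langle\Delta_1\Phi\rangle_1=\langle|\nabla_1\Phi|^2\rangle_1\ge0$. There are no boundary terms, because the weight is locally Lipschitz and collisions have codimension at least four. Explicitly,

$$
\Delta_1\Phi=6M-8M\int\frac{d\rho'(y)}{|y_1-y|^2}-\sum_{\gamma\ne1}\Delta_1\log|y_1-\gamma y_1|.
$$

Let $a_1\ge a_2\ge a_3$ be the moduli of the eigenvalues of $1-\gamma$. The condition $\det\gamma=1$ implies $a_1\le a_2+a_3$. Hence

$$
\Delta\log|y-\gamma y|\ge\frac{2(a_2^2+a_3^2)}{|y-\gamma y|^2}\ge\frac{\|1-\gamma\|^2}{|y-\gamma y|^2}.
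$$

Thus, for every position of the other particles,

$$
\Big\langle 8\int\frac{d\rho'(y)}{|y_1-y|^2}+\frac1M\sum_{\gamma\ne1}\frac{\|1-\gamma\|^2}{|y_1-\gamma y_1|^2}\Big\rangle_1\le6. \tag{3.5}
$$

By the bounds on $K$, each summand of $R'$ is at most $C\big(1+\|1-\gamma\|/|y_1-\gamma y_1|\big)$. The Cauchy-Schwarz inequality and (3.5) then give

$$
\|R'\|^2\le\frac{C|\Gamma|(|\Gamma|+6M)}{M^2}\le\frac Cm.
$$

For $R$, use a Lipschitz cutoff to split $\nabla_xK$ into a far part, supported on $|x-y|\ge\delta/2$, and a near part, supported on $|x-y|\le\delta$. The far part is bounded and Lipschitz in $y$, uniformly in $x$. Its contribution tends to zero in mean square by (2.8). The near part contributes $O(\delta^4)$ when integrated against $\sigma$. Against $\rho'$, its square is at most

$$
C\lambda_\delta\int\frac{d\rho'(y)}{|y_1-y|^2},\qquad\lambda_\delta=\sup_x\rho'\{y:|y-x|\le\delta\}. \tag{3.6}
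$$

The factor $\lambda_\delta$ does not depend on $y_1$. So (3.5) bounds the average of (3.6) by $C\langle\lambda_\delta\rangle$, and (2.8) gives $\limsup\langle\lambda_\delta\rangle\le C\delta^5$. Sending $\delta\to0$ proves $\|R\|\to0$.

Now define $F_i=\operatorname{Tr}f_i$ and the collective coordinates $B_i=\mathcal LF_i/\omega_i$. At finite $m$ each $B_i$ is bounded and smooth away from collisions, which have zero capacity. Its gradient is square integrable by the estimates above, so it lies in the domain of $\mathcal E$.

For any symmetric $D$ we have $\mathcal E(D)=\|\frac mN\nabla_1D\|^2$. The function $\nabla Tf_i-\omega_i\nabla f_i$ is bounded and continuous, and it vanishes on the sphere by (3.3). Hence (3.4) and (2.8) imply

$$
\boxed{\ \mathcal E(\mathcal LF_i-\omega_iF_i)\longrightarrow0\ } \tag{3.7}
$$

This says that $\mathcal E(B_i-F_i)\to0$. Together with (2.3), it also gives

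$$
\|(F_i|B_j)-\delta_{ij}\|\to0,\qquad \langle B_i^2\rangle=\mathcal E(F_i,B_i)/\omega_i\to1/\omega_i.
$$

We can now identify the limiting Hamiltonian. Let

$$
\mathcal L_\infty=\sum_i\Big(-\frac{\partial^2}{\partial b_i^2}+\omega_ib_i\frac{\partial}{\partial b_i}\Big).
$$

This is $\sum_i\omega_ia_i^\dagger a_i$ in the ground state representation. Its vacuum average $\langle\cdot\rangle_\infty$ is Gaussian, with variances $1/\omega_i$.

Let $\varphi(b)$ be smooth and bounded, with bounded derivatives, and let $\Psi$ be a bounded function in the domain of $\mathcal E$. We write $\varphi_i$ and $\varphi_{ij}$ for derivatives evaluated at $B$. The chain rule and (3.7) give

$$
\mathcal E(\varphi(B),\Psi)=\sum_i\langle\varphi_i\,(F_i|\Psi)\rangle+o(1)\,\mathcal E(\Psi)^{1/2}.
$$

The product rule gives

$$
\langle\varphi_i\,(F_i|\Psi)\rangle=\omega_i\langle B_i\varphi_i\Psi\rangle-\sum_j\langle\varphi_{ij}\,(F_i|B_j)\,\Psi\rangle.
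$$

Therefore

$$
\big|\mathcal E(\varphi(B),\Psi)-\langle(\mathcal L_\infty\varphi)(B)\,\Psi\rangle\big|\le\epsilon_m\big(\mathcal E(\Psi)^{1/2}+\|\Psi\|\big). \tag{3.8}
$$

Here $\epsilon_m\to0$, and it depends on $\varphi$ only through bounds on the first two derivatives.

By Mehler's formula, $\varphi^\tau=e^{-\tau\mathcal L_\infty}\varphi$ obeys such bounds uniformly in $\tau$. Consider $D_\tau=e^{-\tau\mathcal L}\varphi(B)-\varphi^\tau(B)$. It is bounded by $2\sup|\varphi|$, because both semigroups are Markovian. Applying (3.8) to $\varphi^\tau$ with $\Psi=D_\tau$,

$$
\frac12\frac d{d\tau}\|D_\tau\|^2\le-\mathcal E(D_\tau)+\epsilon_m\big(\mathcal E(D_\tau)^{1/2}+\|D_\tau\|\big)\le C\epsilon_m.
$$

Since $D_0=0$, we get $\|D_\tau\|\to0$ at each $\tau$.

In particular $\langle\varphi(B)\rangle-\langle\varphi^\tau(B)\rangle\to0$. Mehler's formula also gives $|\varphi^\tau(b)-\langle\varphi\rangle_\infty|\le Ce^{-\tau\min\omega_i}(1+|b|)$, and $\langle B_i^2\rangle$ is bounded. Taking $m\to\infty$ and then $\tau\to\infty$ shows that the $B_i$ become independent Gaussians. We conclude that, for any two such functions $\varphi,\tilde\varphi$ and every $\tau\geq0$,

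$$
\boxed{\ \big\langle\tilde\varphi(B)\,e^{-\tau(H-E_0)}\varphi(B)\big\rangle-\big\langle\tilde\varphi\,e^{-\tau\mathcal L_\infty}\varphi\big\rangle_\infty\longrightarrow0\ } \tag{3.9}
$$

This is the free boson limit. Convergence of Laplace transforms implies convergence of spectral measures. So every finite sum of the energies (1.1), taken over invariant harmonics, is a limit of points in the spectrum of $H-E_0$.

## 4. Energy for single trace states

To include polynomial traces we need moment bounds. Use $\langle\mathcal L\operatorname{Tr}f\rangle=0$ in (3.1) with $f=|y|^{p+2}$ and $p$ even. Since $|K|\le C_p(|x|^p+|y|^p)$, we get $\langle|y_1|^{p+2}\rangle\le C_p\langle|y_1|^p\rangle$. All moments are therefore uniformly bounded. Consequently

$$
\mathcal E(\operatorname{Tr}f)\to\int|\nabla f|^2d\sigma
$$

for every smooth invariant $f$ with polynomially bounded gradient.

Let $\nu_f$ be the spectral measure of $H-E_0$ in the state $(\operatorname{Tr}f)\psi_0$, with $\psi_0$ normalized. Then $E\,d\nu_f(E)$ is the spectral measure of $\mathcal L^{1/2}\operatorname{Tr}f$.

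The vectors $e_i=\mathcal L^{1/2}F_i$ are asymptotically orthonormal, and (3.7) says that $\|(\mathcal L-\omega_i)e_i\|\to0$. On the sphere, $\nabla f$ can be approximated in $L^2(\sigma)$ by finite combinations of the $\nabla f_i$. The same combinations of the $e_i$ then approximate $\mathcal L^{1/2}\operatorname{Tr}f$. We obtain the weak limit

$$
E\,d\nu_f(E)\longrightarrow\sum_Y\Big[k(k+4)\Big|\!\int\! Yf\,d\sigma\Big|^2\delta_{\omega_k^\parallel}+\Big|\!\int\! Y\partial_tf\,d\sigma\Big|^2\delta_{\omega^\perp_k}\Big]. \tag{4.1}
$$

Thus the two towers account for all nonzero energies created by single traces.

Now take an invariant homogeneous harmonic polynomial $P$ of degree $k\ge1$, with $\int|P|^2d\sigma=1$. This includes the holomorphic polynomials. Define $\eta_k=k/\omega^\perp_k$. On $E>0$, equation (4.1) gives

$$
\nu_P\longrightarrow\alpha_k\,\delta_{\omega^\parallel_k}+k\eta_k\,\delta_{\omega_k^\perp},\qquad\text{so}\qquad\liminf\big\langle|\operatorname{Tr}P|^2\big\rangle\ge\alpha_k+k\eta_k. \tag{4.2}
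$$

The first few energies are:

| $k$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\omega_k^\parallel$ | – | 1 | 2/5 | 1/5 | 4/35 |
| $\omega_k^\perp$ | 2 | 1 | 4/5 | 11/15 | 74/105 |

The entries for $k=0$ and $k=1$ reproduce the exact breathing and centre of mass modes.

For $k\ge2$ both energies are below one. In the normalized state $(\operatorname{Tr}P)\psi_0$, the probability of finding an excitation energy above one therefore tends to zero. These states are not approximate eigenstates of energy $k$, contrary to [7, 12]. For example, $\operatorname{Tr}XYZ$ in the $q$-deformed model excites the energies $1/5$ and $11/15$ for every $n$, instead of $3$. Since every $\Gamma$ has invariant harmonics of arbitrarily large degree, the gap of $H$ also closes as $m\to\infty$.

The origin of the discrepancy is visible in (3.1). Dropping the term with $K$, which comes from the measure, gives $\mathcal L\operatorname{Tr}P=k\operatorname{Tr}P$. That term vanishes on the saddle, but its linear variation is as large as the term that was kept. For instance, take $P=z^2$ with $z=y^1+iy^2$. Then $K=2(z-z')^2/|y-y'|^2$, and on the sphere

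$$
Tz^2=2z^2-4(c_0-2c_1+c_2)z^2=\tfrac25z^2.
$$

## 5. Planar correlators

One could instead assign energies to holomorphic states by their degree, as in a lowest Landau level quantization. The model is then tested by its inner products, which are the quantities studied in [13].

We fix $\Gamma$ and define planar correlators as usual, by the Taylor coefficients of the planar free energy (2.9). If

$$
\mathcal F(\varepsilon f)=\frac{\varepsilon^2}2\kappa_2+\frac{\varepsilon^3}6\kappa_3+O(\varepsilon^4),
$$

the connected two- and three-point functions of $\operatorname{Tr}f$ are $\kappa_2$ and $\kappa_3/N$.

Let $f=\sum P_k$ be a finite sum of real invariant harmonic polynomials of degrees $k\ge1$, cut off away from the sphere. On the sphere define

$$
a=\sum\alpha_kP_k,\qquad h=\sum\eta_kP_k.
$$

Let $\rho_\varepsilon$ be the image of $(1+\varepsilon a)\sigma$ under $\theta\mapsto e^{\varepsilon h(\theta)}\theta$. Write $d=|\theta-\theta'|$. On the support of $\rho_\varepsilon$ we have, uniformly,

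$$
V-t=\tfrac12+\varepsilon^2h^2+\tfrac23\varepsilon^3h^3+O(\varepsilon^4),\qquad G=-\log d-\varepsilon^2\frac{(h-h')^2}{2d^2}+O(\varepsilon^4).
$$

Let $\mathsf C$ be the operator with kernel $d^{-2}$, so that

$$
\int\frac{(h-h')^2}{d^2}\,d\sigma'=\tfrac23h^2-2h\,\mathsf Ch+\mathsf C(h^2).
$$

Insert $\rho_\varepsilon$ in the bracket in (2.9). The coefficient of $\varepsilon^2$ is $\frac12\sum(\alpha_k+k\eta_k)\int P_k^2\,d\sigma$. The coefficient of $\varepsilon^3$ is

$$
\int\Big[ah\,\partial_tf+\tfrac12h^2\partial_t^2f-\tfrac13ah^2-\tfrac23h^3-2ah\,\mathsf Ch+h^2\mathsf Ca\Big]d\sigma.
$$

Using $\partial_tf=(\frac23+2\mathsf C)h$, this reduces to

$$
\int\Big[\tfrac12h^2\big((\tfrac23+2\mathsf C)a+\partial_t^2f\big)-\tfrac23h^3\Big]d\sigma. \tag{5.1}
$$

We must check that no other measure does better by more than $O(\varepsilon^4)$. Let

$$
W_\varepsilon=V-\varepsilon f+2\int s\,d\rho_\varepsilon.
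$$

The values of $W_\varepsilon$ and $\partial_tW_\varepsilon$ on the deformed sphere are smooth functions of $(\varepsilon,\theta)$. Indeed, rotation generators can be moved onto $a$ and $h$. Each further derivative of $G$ then costs a factor $1/d$ and comes with a difference of smooth functions, which is $O(d)$.

At first order in $\varepsilon$, the value of $W_\varepsilon$ varies by $\sum(2g_k(0)\alpha_k-1)P_k=0$, up to a constant. Its radial derivative varies by $(\frac23+2\mathsf C)h-\partial_tf=0$. So on the deformed sphere $\partial_tW_\varepsilon=O(\varepsilon^2)$ and $W_\varepsilon=\text{const}+u(\theta)$, with $\|u\|_{C^3}=O(\varepsilon^2)$.

Furthermore $W_\varepsilon-W\to0$ uniformly, and in $C^2$ on compact sets, since $|x-y|^{-2}$ is uniformly integrable on these five-dimensional surfaces. As $W$ has a unique nondegenerate minimum in $t$, it follows that everywhere

$$
W_\varepsilon\ge\text{const}+\chi(t)u(\theta)-C\varepsilon^4.
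$$

For any $\rho$ of finite action put $\nu=\rho-\rho_\varepsilon$. The bracket in (2.9) at $\rho_\varepsilon$ exceeds its value at $\rho$ by

$$
\int W_\varepsilon\,d\nu+Q(\nu)\ \ge\ \int\chi u\,d\nu+Q(\nu)-C\varepsilon^4\ \ge\ -C'\varepsilon^4.
$$

The last step uses the Cauchy-Schwarz inequality for $Q$, in the form

$$
\Big|\int\chi u\,d\nu\Big|^2\le \frac{Q(\nu)}{64\pi^3}\int|\nabla\Delta(\chi u)|^2d^6y.
$$

So $\rho_\varepsilon$ gives $\mathcal F$ correctly through third order.

Polarizing these results, for harmonic polynomials $P_1,P_2,P_3$ of degrees $k_1,k_2,k_3$ we find

$$
\langle\operatorname{Tr}P_1\operatorname{Tr}P_2\rangle_{\rm pl}=(\alpha_{k_1}+k_1\eta_{k_1})\int P_1P_2\,d\sigma, \tag{5.2}
$$

$$
\Big\langle\prod_{j=1}^3\operatorname{Tr}P_j\Big\rangle_{\rm pl}=\frac1N\Big[\sum_{\rm cyclic}\eta_{k_2}\eta_{k_3}\big(\omega^\perp_{k_1}\alpha_{k_1}+k_1^2\big)-4\eta_{k_1}\eta_{k_2}\eta_{k_3}\Big]\int P_1P_2P_3\,d\sigma. \tag{5.3}
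$$

The coefficient in (5.2) equals the total spectral weight found independently in (4.2).

To compare with [13], take $\Gamma$ trivial and $P=z^k$. Since $\int|z|^{2k}d\sigma=\frac2{(k+1)(k+2)}$, the two-point function is

$$
C_k=\frac{k(k+3)(k+4)}{12}+\frac{3k^2(k+3)}{(k+1)(k+2)(k+3)+12}. \tag{5.4}
$$

It grows as $k^3/12$. By (4.2), $C_k$ is also a lower bound for the large $N$ limit of $\langle|\operatorname{Tr}z^k|^2\rangle$ itself, so the exponent $1.75$ is excluded. The fits in [13] used $k\le10$ and were still rising with $N$. In that range (5.4) mimics a smaller power, since $C_{10}/C_1\approx77\approx10^{1.89}$.

There is an exact check on (5.3). The centre of mass is an independent Gaussian, which implies at finite $N$ that

$$
\langle\operatorname{Tr}z\operatorname{Tr}z^k\operatorname{Tr}\bar z^{k+1}\rangle=\frac{2(k+1)}N\langle|\operatorname{Tr}z^k|^2\rangle.
$$

For $k=1,2$ we have $C_1=2$ and $C_2=35/6$, and (5.3) gives the required values $8/N$ and $35/N$.

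Supergravity predicts that the normalized extremal three-point function is $\sqrt{k_1k_2k_3}/N$ [14]. For degrees $(2,2,4)$, equation (5.3) gives $44090/(333N)$. Dividing by $C_2\sqrt{C_4}$, with $C_4=2240/111$, we obtain approximately $5.05/N$, against the predicted $4/N$. For degrees $(k,k,2k)$ and large $k$ we obtain $\frac{27}2\sqrt{3k/2}\,/N$, against $\sqrt2\,k^{3/2}/N$. The two sets of numbers are comparable at small degree, but they are not equal.

## 6. Calabi-Yau cones

Let $X$ be a smooth compact Sasaki-Einstein five-manifold, with normalized volume $\sigma$. Write its Laplace eigenvalues as $k(k+4)$, where $k$ is now real. By the Lichnerowicz bound, $k\ge1$ for nonconstant modes.

Define $s$ on the cone by the mode sum in (2.4), with the functions (2.5). Then $\pi^3s/\mathrm{Vol}(X)$ is the sixth order Green's function used in [6, 7], and the model has

$$
\mu^2=\exp\Big(-\frac{\pi^3}{\mathrm{Vol}(X)}\sum_{a\ne b}s(x_a,x_b)\Big).
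$$

Set $M=m\pi^3/\mathrm{Vol}(X)$, $N^2=mM$ and $\hat\rho=m^{-1}\sum_a\delta_{y_a}$. Equations (2.2) and (3.1) hold with the pair sums replaced by $m^{-2}\sum_{a\ne b}$, and with $K=-(\xi(x)\cdot\nabla_x+\xi(y)\cdot\nabla_y)s$. There are no self-images. The computations of $W$ and $T$ used only the mode expansion, so they are unchanged.

The estimates follow from two properties of $s$. First, it is a fundamental solution of $\Delta^3$ in six dimensions. Near the diagonal it therefore has the Hadamard form

$$
s=-U(x,y)\log d(x,y)+\text{smooth},\qquad U(x,x)=\mathrm{Vol}(X)/\pi^3,
$$

where $U$ is smooth and $d$ is the geodesic distance. Second, for $|t-t'|\ge1$ the mode sum gives

$$
s=-\max(t,t')+O(e^{-|t-t'|}),
$$

together with all derivatives in $(t,\theta)$.

Since $G$ depends on $t,t'$ only through $t-t'$, these imply $s\ge-\max(t,t')-C$ everywhere. This supplies the lower bound on $S$ used in section 2.

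For positivity of $Q$, take a difference of finite-action probability measures with compact support away from the tip. Smooth it with the heat kernel of $\mathbb R\times X$. Its energy is then a sum of squares, weighted by the positive Fourier transforms of the $g_k$. The Hadamard form lets us remove the smoothing by dominated convergence, and the limit is strictly positive unless the difference vanishes.

A general $\rho$ of finite action is approximated by its normalized restrictions to bounded ranges of $t$. Hence $I(\rho)-I(\sigma)\ge\int(W-W(0))\,d\rho$. A minimizer must therefore lie on $t=0$, where (2.7) forces it to equal $\sigma$. This proves (2.8).

Now let $f$ have compact support away from the tip. Because $U$ is constant on the diagonal, $K$ is bounded and $|\nabla_xK|\le C(1+1/d)$. Away from the diagonal, $\nabla_xK$ is Lipschitz in $y$, uniformly in $x$. At the tip, the factor $e^{-t}$ in the cone gradient is compensated by the decay of the mode sum.

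The near part of $R$ involves only points $x$ in a compact set away from the tip. There $-\Delta_xs\ge c/d^2-C$ for all $y$, with $c>0$. For a cutoff $\zeta(y_1)$ equal to one on that set, integration by parts gives

$$
\langle\zeta^2\Delta_1\Phi\rangle_1\ge-\langle|\nabla\zeta|^2\rangle_1.
$$

This yields $\langle\zeta^2\int d^{-2}\,d\rho'\rangle_1\le C$, which is all that was needed from (3.5).

Finally, $|\partial_tG|\le C(1+1/|t-t'|)$ gives the bound on $K$ used for the moments in section 4. Thus (3.7), (3.9) and (4.1) hold on every such cone, with the energies (1.1) evaluated at the real numbers $k$.

## 7. Discussion

We have shown that the horizon found in [4] is the true large $N$ ground state geometry of the eigenvalue model, uniformly in the orbifold group. The same holds on Calabi-Yau cones with smooth base. By (2.8) and the moment bounds, sums over pairs of eigenvalues may be replaced by integrals over the horizon. This is the step on which the string bit calculations of [3, 4] rest, and it is now justified at fixed angular momentum.

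We have also found how this geometry vibrates. Its modes are free bosons labelled by the scalar harmonics of the horizon, so their energies determine its Laplace spectrum. However, the energies are (1.1) rather than the Kaluza-Klein values, and the planar three-point functions are not those of supergravity. These are statements about the Hamiltonian (2.1) and its analogue on cones. They do not conflict with non-renormalization theorems for the gauge theory. They show that the truncation to bosonic eigenvalues omits effects of leading order.

Some questions remain open. We have not shown that the oscillators exhaust the spectrum. Equation (4.1) also leaves room for spectral weight at energies that vanish as $m\to\infty$. For this reason we have proved only the inequality (4.2) for the limit of the finite $N$ two-point function. Likewise, we have not proved that the limit in (2.9) commutes with differentiation in the sources. As in [4], fractional branes are not included.

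It would be interesting to find the terms that restore the BPS spectrum. The relation $\omega_k^\parallel=2k(k+4)g_k(0)$ suggests that a pair measure could do so only if its kernel were as singular as $|x-y|^{-4}$. Any proposed completion can be compared with the exact results given here.

## References

1. J. Maldacena, *The large N limit of superconformal field theories and supergravity*, hep-th/9711200.
2. D. Berenstein, *Large N BPS states and emergent quantum gravity*, hep-th/0507203.
3. D. Berenstein, D. H. Correa and S. E. Vázquez, *All loop BMN state energies from matrices*, hep-th/0509015.
4. D. Berenstein and D. H. Correa, *Emergent geometry from q-deformations of N=4 super Yang-Mills*, hep-th/0511104.
5. D. Berenstein and R. Cotta, *Aspects of emergent geometry in the AdS/CFT context*, hep-th/0605220.
6. D. Berenstein, *Strings on conifolds from strong coupling dynamics, part I*, arXiv:0710.2086.
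7. D. Berenstein and S. A. Hartnoll, *Strings on conifolds from strong coupling dynamics: quantitative results*, arXiv:0711.3026.
8. O. Aharony and S. A. Hartnoll, *A phase transition in commuting Gaussian multi-matrix models*, arXiv:0706.2861.
9. V. G. Filev and D. O'Connor, *On the phase structure of commuting matrix models*, arXiv:1402.2476; *Commuting quantum matrix models*, arXiv:1408.1388.
10. J. E. McCarthy, *Random commuting matrices*, arXiv:2305.20029.
11. D. Chafaï, R. W. Matzke, E. B. Saff, M. Q. H. Vu and R. S. Womersley, *Riesz energy with a radial external field: when is the equilibrium support a sphere?*, arXiv:2405.00120.
12. D. Berenstein and R. Cotta, *A Monte-Carlo study of the AdS/CFT correspondence: an exploration of quantum gravity effects*, hep-th/0702090.
13. D. Berenstein, R. Cotta and R. Leonardi, *Numerical tests of AdS/CFT at strong coupling*, arXiv:0801.2739.
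14. S. Lee, S. Minwalla, M. Rangamani and N. Seiberg, *Three-point functions of chiral operators in D=4, N=4 SYM at large N*, hep-th/9806074.
15. A. Jevicki and B. Sakita, *The quantum collective field method and its application to the planar limit*, Nucl. Phys. B165 (1980) 511.
16. H. Spohn, *Interacting Brownian particles: a study of Dyson's model*, in *Hydrodynamic Behavior and Interacting Particle Systems*, Springer (1987).
17. M. G. Delgadino, R. Gvalani and M. Rosenzweig, *Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert–Schmidt regime*, arXiv:2609.02743.
18. J. H. von Brecht, D. Uminsky, T. Kolokolnikov and A. L. Bertozzi, *Predicting pattern formation in particle interactions*, Math. Models Methods Appl. Sci. 22 (2012).
19. D. Chafaï, N. Gozlan and P.-A. Zitt, *First order global asymptotics for confined particles with singular pair repulsion*, arXiv:1304.7569.
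20. R. P. Feynman, *Atomic theory of the two-fluid model of liquid helium*, Phys. Rev. 94 (1954) 262.
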